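\documentclass{amsart}
\usepackage{amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Polar foliations and entire Grauert tubes]{Polar foliations and mean curvature on manifolds with entire Grauert tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Radeschi proved that polar foliations on non-negatively curved symmetric spaces are isoparametric, and Lin, Mendes and Radeschi extended this to compact normal homogeneous spaces. We prove a version of these results that requires no isometries. A compact or homogeneous Riemannian manifold with an entire Grauert tube carries a canonical density, with respect to which every singular Riemannian foliation has basic mean curvature. On a homogeneous space the density is constant, so all polar foliations are isoparametric. We also show that entireness of the tube is necessary and sufficient for the weighted mean curvature of every submanifold to be the sum of its reciprocal focal distances.
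\end{abstract}

\maketitle

\section{Introduction}

This paper is about the mean curvature of the leaves of a singular Riemannian foliation $(M,\fol)$ on a complete connected Riemannian manifold. Recall that $\fol$ is \emph{polar} if through every point there is a \emph{section}, that is, a totally geodesic submanifold meeting all the leaves, always orthogonally. A normal vector field along the regular leaves is \emph{basic} if it descends to the local quotients of $\fol$. For a polar foliation this means that it is parallel along each leaf, and $\fol$ is \emph{isoparametric} in the sense of \cite{HLO} exactly when the mean curvature vector $H$ of the leaves is basic. We take $H$ to be the trace of the second fundamental form.

Equidistance of the leaves puts no local restriction on $H$, but in some ambient spaces it forces $H$ to be basic. This holds for hyperpolar foliations of compact symmetric spaces \cite{HLO}, and for all singular Riemannian foliations of spheres and Euclidean spaces \cite{AR}. Liu and Radeschi \cite[Theorem 1.1]{LR} proved it for all polar foliations of simply connected symmetric spaces with non-negative curvature. More recently, Lin, Mendes and Radeschi \cite[Theorem B]{LMR} proved it for all manifold submetries of compact normal homogeneous spaces, in particular for singular Riemannian foliations with closed leaves. Their proof lifts the problem to a Hilbert space of paths in the transitive group.

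We replace the group by a complex analytic condition. For $v\in TM$ let $\gamma_v$ be the geodesic with initial velocity $v$, and put
\[
\iota_v:\CC\to TM,\qquad \iota_v(t+is)=s\,\gamma_v'(t).
\]
A complete real analytic Riemannian manifold has an \emph{entire Grauert tube} if $TM$ has a complex structure for which all the maps $\iota_v$ are holomorphic \cite{GS,LS}. Such manifolds have non-negative curvature. They include non-negatively curved symmetric spaces \cite{Sz1} and compact normal homogeneous spaces \cite{Sz2}. The class is closed under products, and its compact members are closed under quotients by free isometric actions of compact groups \cite{Ag}. It therefore contains many inhomogeneous spaces, such as biquotients and Cheeger deformations of the examples above.

We call $M$ \emph{cocompact} if its isometry group has compact orbit space. Compact manifolds and homogeneous spaces are cocompact. Given a positive function $w$ on $M$, the mean curvature of a submanifold with respect to the density $w$ is
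\[
H_w=H-(\nabla\log w)^\perp .
\]
The main result of the paper is the following.

\begin{theorem}\label{T:main}
Let $M$ be a cocompact Riemannian manifold with an entire Grauert tube. There is a positive real analytic function $w$ on $M$, invariant under all isometries, such that $H_w$ is basic for every singular Riemannian foliation on $M$.
\end{theorem}

The function $w$ does not depend on the foliation, and the leaves need not be closed. On a homogeneous space $w$ is constant, and we obtain:

\begin{theorem}\label{T:homogeneous}
On a homogeneous Riemannian manifold with an entire Grauert tube, every singular Riemannian foliation has basic mean curvature, and every polar foliation is isoparametric. This applies to all $\delta$-homogeneous manifolds.
\end{theorem}

Here $M$ is \emph{$\delta$-homogeneous}, or \emph{generalized normal homogeneous}, if for all $x,y\in M$ there is an isometry which takes $x$ to $y$ and has its maximal displacement at $x$. This class contains the normal homogeneous spaces, as well as spaces that are not even naturally reductive \cite{BN}.

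The density cannot be omitted from Theorem \ref{T:main} (Example \ref{E:weight}). Entireness of the tube cannot be replaced by positive curvature, even together with homogeneity: there are left-invariant metrics on $S^3$, arbitrarily close to the round one, with a polar foliation that is not isoparametric for any density (Example \ref{E:left}).

Theorem \ref{T:main} follows from a formula for the mean curvature. In \cite{LMR} the mean curvature of a submanifold of a compact normal homogeneous space is expressed through its focal distances, and it is asked which other manifolds allow this. For the natural formula of this kind we have a complete answer among cocompact analytic manifolds. Given a unit normal vector $v$ of a submanifold $L$, the \emph{focal times} $t_j\in\RR\setminus\{0\}$ are the times at which $\gamma_v$ passes through a focal point of $L$, repeated according to multiplicity.

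\begin{theorem}\label{T:formula}
For a cocompact real analytic Riemannian manifold $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has an entire Grauert tube.
\item There is a smooth positive function $w$ on $M$ such that, for every submanifold $L$ and every unit normal vector $v$ of $L$,
\begin{equation}\label{E:formula}
\langle H_w,v\rangle=\lim_{R\to\infty}\sum_{|t_j|<R}\frac1{t_j}.
\end{equation}
\end{enumerate}
In this case $w$ is unique up to a constant factor, real analytic, and invariant under isometries.
\end{theorem}

If $M$ is the quotient of a compact normal homogeneous space by a free isometric action of a compact group, then $w$ is the volume of the orbits, and \eqref{E:formula} can also be deduced from \cite{LMR} by lifting. Our proof uses no such presentation. We do not treat complete manifolds that are not cocompact.

The starting point is an idea from \cite{LR}: the determinant of a family of Jacobi fields should be determined by its zeros. In \cite{LR} this determinant is a trigonometric polynomial. In our setting it may have non-real singularities, and the main task is to remove them along all geodesics at once, by multiplying by one function $w$. For this we need an algebraic structure on a large part of $TM$. Aguilar and Burns \cite{AB} first approached that problem by continuing the volume element along the curves $\iota_v$, and Song \cite{So} proved that the complement of a codimension one subset of the tube is affine. Since we need growth estimates for the rational functions, we include a proof of the version we use, Proposition \ref{P:model}. It follows the method of Demailly \cite{De1}.

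The paper is arranged as follows. Section \ref{sec:pre} contains background on Jacobi fields, Grauert tubes and foliations. In Section \ref{sec:model} we construct the algebraic model. In Section \ref{sec:density} we construct $w$ and prove Theorems \ref{T:formula} and \ref{T:main}. Section \ref{sec:examples} contains the proof of Theorem \ref{T:homogeneous} and the two examples.

\section{Preliminaries}\label{sec:pre}

Throughout, $n=\dim M$, and $C$ denotes a positive constant that may change from line to line.

\subsection{Jacobi fields and focal times}\label{SS:Jacobi}

Fix a unit vector $v\in T_pM$ and a parallel orthonormal frame along $\gamma_v$. Let $\xi,\eta$ be the matrix solutions of the Jacobi equation with $\xi(0)=\eta'(0)=1$ and $\xi'(0)=\eta(0)=0$. The matrix $\tau=\tau_v=\xi^{-1}\eta$ is symmetric, and
\begin{equation}\label{E:tau}
\tau(0)=0,\qquad \tau'=(\xi^T\xi)^{-1}.
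\end{equation}

Suppose that $v$ is normal to a submanifold $L$ of codimension $q$, and let $S$ be the negative of the shape operator in the direction $v$. On $T_pL\oplus\nu_pL$ put $A=1\oplus0$ and $B=S\oplus1$. The columns of $\xi A+\eta B$ form a basis of the $L$-Jacobi fields. The focal times are the nonzero zeros of its determinant, and their multiplicities are the orders of these zeros. Since $\tr S=-\langle H,v\rangle$,
\begin{equation}\label{E:expansion}
\det(\xi A+\eta B)(t)=t^q\big(1-\langle H,v\rangle t+O(t^2)\big).
\end{equation}

If $M$ is cocompact, its curvature is bounded. By Sturm comparison (cf.\ \cite{Ly}) there is then a constant $c_0>0$, depending only on $M$, with two properties. First, $\det\xi$ has no zeros in $(-c_0,c_0)$. Second, each of $\det\xi$ and $\det(\xi A+\eta B)$ has at most $n$ zeros, with multiplicity, in any interval of length $c_0$.

\subsection{Entire Grauert tubes}

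We write $X=TM$ and $\rho(v)=|v|$, and identify $M$ with the zero section. A Jacobi field $\partial_\epsilon\gamma_{v_\epsilon}$ extends to the vector field $\partial_\epsilon\iota_{v_\epsilon}$ along $\iota_v$. We denote the extensions of the columns of $\xi$ and $\eta$ by $\xi_j$ and $\eta_j$. The next theorem collects results of \cite{GS,LS,Sz1}; for (3), see also \cite[Section 4]{AB}.

\begin{theorem}\label{T:tubes}
A complete real analytic manifold $M$ has an entire Grauert tube if and only if, for every unit vector $v$,
\begin{itemize}
\item[$(*)$] $\tau_v$ extends meromorphically to $\CC$ with only real poles, and $\im\tau_v(z)$ is positive definite for $\im z>0$.
\end{itemize}
In this case:
\begin{enumerate}
\item $M$ has non-negative curvature, and $X$ is a complexification of $M$.
\item $\rho$ is plurisubharmonic, $\beta=dd^c\rho^2$ is a K\"ahler form, and $d^c\rho^2$ is a constant multiple of the canonical $1$-form of $TM$.
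\item The fields $\xi_j^{1,0},\eta_j^{1,0}$ are holomorphic along $\iota_v$. Off the real axis the $\xi_j^{1,0}$ form a frame, and $\eta_k^{1,0}=\sum_j\tau_{jk}\xi_j^{1,0}$. For $\im z>0$, the Gram matrix of this frame with respect to $\beta$ is a fixed multiple of $(\im z)(\im\tau(z))^{-1}$.
\end{enumerate}
\end{theorem}

We recall why $(*)$ is sufficient. The complex structure always exists near $M$, and under $(*)$ the relation in (3) at $z=is$ extends it to an almost complex structure on $X$. The matrix $\tau_v(z)$ is holomorphic in $z$ and jointly analytic in $(v,z)$ for small $z$, so it is jointly analytic for $\im z>0$ by the theorem on separately analytic functions \cite{Si}. Integrability follows by analytic continuation.

\begin{lemma}\label{L:Herglotz}
Let $M$ be cocompact with an entire Grauert tube. For real unit vectors $b$, non-real $z$ and real $t$,
\[
|b^T\tau'(z)b|\le\frac{b^T\im\tau(z)\,b}{\im z}\le\frac{|z|^2}{(\im z)^2},
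\qquad |\det\xi(t)|\le(1+|t|/c_0)^n .
\]
\end{lemma}

\begin{proof}
The function $m=b^T\tau b$ preserves the upper half-plane. By the Herglotz representation there are $a\ge0$ and a positive measure $\mu$, supported on the zeros of $\det\xi$, such that
\[
m'(z)=a+\int\frac{d\mu(x)}{(x-z)^2},\qquad \frac{\im m(z)}{\im z}=a+\int\frac{d\mu(x)}{|x-z|^2}.
\]
Since $m'(0)=1$ and $|x|/|x-z|\le|z|/|\im z|$ for real $x$, the first two inequalities follow. On the support of $\mu$ we have $|x-t|\le|x|(1+|t|/c_0)$. Hence $\tau'(t)\ge(1+|t|/c_0)^{-2}$ away from the poles, and \eqref{E:tau} gives the last inequality.
\end{proof}

\begin{lemma}\label{L:real-zeros}
Let $\tau(z)=z\cdot 1+O(z^2)$ be a symmetric matrix, meromorphic on $\CC$ with only real poles. If $\det(1+\tau S)$ has only real zeros for every real symmetric $S$, then $\im\tau(z)>0$ for $\im z>0$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem, $\det\tau=\lim_{\epsilon\to0}\det(\epsilon+\tau)$ has no non-real zeros. Suppose that $\im z>0$ and $\im\tau(z)b=0$ for a real $b\ne0$. Then $a=\tau(z)b$ is real and nonzero. Choosing $S$ with $Sa=-b$, we get $(1+\tau(z)S)a=0$, a contradiction. So $\im\tau$ is invertible on the upper half-plane, and it is positive at $is$ for small $s>0$.
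\end{proof}

\subsection{Entire functions}\label{SS:Cartwright}

An entire function $G$ is of \emph{Cartwright class} if it has exponential type and $\int_\RR\log^+|G(t)|\,(1+t^2)^{-1}dt<\infty$. We use two classical facts \cite[Lectures 16 and 17]{Le}.
\begin{enumerate}
\item (Krein) An entire function is of Cartwright class if and only if it is of \emph{bounded type}, that is, a quotient of bounded holomorphic functions, in both the upper and the lower half-plane.
\item If $G\not\equiv 0$ is of Cartwright class, real on $\RR$, and has only real zeros, then
\begin{equation}\label{E:product}
G(z)=cz^q\lim_{R\to\infty}\prod_{0<|t_j|<R}(1-z/t_j)
\end{equation}
locally uniformly, where the $t_j$ are the zeros of $G$.
\end{enumerate}
A holomorphic map of a half-plane into a half-plane is of bounded type. By polarization, so are the entries of a matrix satisfying $(*)$.

\subsection{Focal times of leaves}

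The next lemma is known (cf.\ \cite{AR,LMR}). We give a proof that does not need closed leaves.

\begin{lemma}\label{L:equifocal}
Let $L$ be a regular leaf of a singular Riemannian foliation on a complete manifold. The focal times of $L$ in the direction of a local basic normal field, with their multiplicities, are locally constant along $L$.
\end{lemma}

\begin{proof}
Trivialize $\nu L$ over a small connected open set $O\subset L$ by basic fields $V_a$, $a\in\RR^q$, and put $e(p,a)=\exp_pV_a(p)$. We must show that the rank of $de$ at $(p,a)$ does not depend on $p$. By \cite[Theorem 1.5]{AT}, the map $e(\cdot,a)$ has constant rank and its image is open in a leaf $L_a$. So the rank of $de$ is $\dim L_a+\operatorname{rank}\lambda_p$, where $\lambda_p(b)$ is the component of $\partial_\epsilon|_0\,e(p,a+\epsilon b)$ normal to $L_a$.

Let $P$ be a small plaque of $L_a$ around $e(p_0,a)$. For $p$ near $p_0$,
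\[
|\lambda_p(b)|=\lim_{\epsilon\downarrow0}\epsilon^{-1}\operatorname{dist}\big(e(p,a+\epsilon b),P\big).
\]
In a tubular neighborhood of $P$, the distance to $P$ is locally constant along leaves. Hence the right-hand side, and with it $\ker\lambda_p$, is locally independent of $p$.
\end{proof}

\section{An algebraic model for the tube}\label{sec:model}

In this section $M$ is compact and simply connected, $n\ge2$, and the tube $X$ is entire. Since $\rho^2$ is a strictly plurisubharmonic exhaustion, $X$ is Stein. Norms on $X$ are taken with respect to $\beta$. We refer to \cite{De2} for standard facts on currents and $L^2$ estimates.

The goal is to identify the complement of a hypersurface of $X$ with a quasi-projective variety. We first extend the inverse square of the volume element to $X$. Next we use it to produce holomorphic functions of controlled growth. Finally we show that these functions give the identification.

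\subsection{The inverse volume element}

Let $K$ be the canonical bundle of $X$.

\begin{lemma}\label{L:D}
There is a bounded holomorphic section $D$ of $K^{-2}$ which along $M$ equals $(e_1^{1,0}\wedge\dots\wedge e_n^{1,0})^{2}$, for any orthonormal basis $e_j$. For every unit vector $v$,
\begin{equation}\label{E:D}
D\circ\iota_v=\det\tau_v'\cdot(\xi_1^{1,0}\wedge\dots\wedge\xi_n^{1,0})^{2}.
\end{equation}
\end{lemma}

\begin{proof}
By analyticity, $D$ exists near $M$. By \eqref{E:tau}, the identity \eqref{E:D} holds on the real axis, and hence near it. For $s>0$, define $D(sv)$ as the right-hand side of \eqref{E:D} at $z=is$. This gives a smooth section on $X$. By analytic continuation in $z$, it satisfies \eqref{E:D} on the upper half-plane.

Regard $D$ as a map into the total space of $K^{-2}$. The curves $D\circ\iota_v$ are holomorphic on the upper half-plane for all $v\neq0$. So their variation fields $(dD\,\xi_j)^{1,0}$ and $(dD\,\eta_k)^{1,0}$ are holomorphic in $z$. The identity
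\[
(dD\,\eta_k)^{1,0}=\sum_j\tau_{jk}\,(dD\,\xi_j)^{1,0}
\]
holds near the real axis, and therefore for all $\im z>0$. By Theorem \ref{T:tubes}(3), it says that $\sum_j(\bar\tau_{jk}-\tau_{jk})\,\bar\partial D(\xi_j^{0,1})=0$. As $\im\tau$ is invertible, $D$ is holomorphic. In particular \eqref{E:D} holds on all of $\CC$.

Finally, $|D|$ is a constant multiple of $|\det\tau'|(\im z)^n/\det\im\tau$ for $\im z>0$. By Lemma \ref{L:Herglotz} and polarization, the entries of $(\im z)(\im\tau)^{-1/2}\tau'(\im\tau)^{-1/2}$ are uniformly bounded. So $|D|$ is bounded.
\end{proof}

For $(n,0)$-forms $\Omega,\Omega'$ we write $[\Omega,\Omega']$ for the function obtained by pairing $\Omega\otimes\Omega'$ with $D$. It satisfies $|[\Omega,\Omega']|\le C|\Omega||\Omega'|$.

\subsection{Functions of moderate growth}

Put $X_r=\{\rho<r\}$, $\psi_r=(r^2+\rho^2)^{1/2}$, $\psi=\psi_1$ and $\alpha=dd^c\psi$. Off $M$ we have $\beta=2\rho\,dd^c\rho+2\,d\rho\wedge d^c\rho$, and both terms are semipositive. It follows that $|d\rho|$ is bounded and that $\psi_r$ is strictly plurisubharmonic. Choose cut-off functions $\chi_r=\chi(\rho^2/r^2)$ with values in $[0,1]$, equal to $1$ on $X_r$ and supported in $X_{2r}$. Then
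\begin{equation}\label{E:cutoff}
\pm dd^c\chi_r\le Cr^{-2}\beta,\qquad d\chi_r\wedge d^c\chi_r\le Cr^{-1}dd^c\psi_r .
\end{equation}

Let $dv$ be the Liouville measure on the unit tangent bundle $SM$, and put $\bar u(r)=\int_{SM}u(rv)\,dv$. By Theorem \ref{T:tubes}(2), $\beta^n$ is a multiple of $r^{n-1}dr\,dv$, and $d^c\rho$ restricts on $\partial X_r\cong SM$ to a fixed multiple of the contact form. The Reeb field is $\partial_t\iota_v$, and the complex structure takes it to $\partial_s\iota_v$. Thus Stokes' theorem gives, for smooth $u$ and a constant $c>0$,
\begin{equation}\label{E:Jensen}
\int_{X_r}dd^cu\wedge\alpha^{n-1}=c\,\Big(\frac r{\sqrt{1+r^2}}\Big)^{n-1}\bar u'(r).
\end{equation}
In particular $\bar u$ is nondecreasing if $u$ is smooth and plurisubharmonic. By approximation, the same holds for every plurisubharmonic $u$.

Call a function or form $f$, defined almost everywhere on $X$, \emph{moderate} if
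\[
\int_X|f|^\epsilon e^{-k\rho}\beta^n<\infty\qquad\text{for some }\epsilon,k>0 .
\]
Bounded functions are moderate, and by H\"older's inequality so are sums and products of moderate functions. Let $\A$ be the algebra of moderate holomorphic functions on $X$, and $\K$ its field of fractions. For $f\in\A$ put
\[
\deg f=\limsup_{r\to\infty}\frac1r\int_{SM}\log(1+|f(rv)|^2)\,dv .
\]

\begin{lemma}\label{L:growth}
Let $F=(f_0,\dots,f_N)\not\equiv0$ have entries in $\A$, and let $x\in X$.
\begin{enumerate}
\item For $p,r\ge1$ we have $\int_{X_r}\big(\log(1+|F|^2)\big)^p\beta^n\le C_pr^{n+p}$.
\item Every nonzero $f\in\A$ has finite degree, and $\ord_xf\le C\deg f$ with $C$ independent of $f$.
\item If $u\le C\log(1+|F|^2)$ is plurisubharmonic on $X$ and smooth off an analytic hypersurface, then $du$ is moderate. In particular $df$ is moderate for $f\in\A$.
\item $\int_{\{F\ne0\}}(\alpha+dd^c\psi_r+dd^c\log|F|^2)^n\le C$, with $C$ independent of $r$.
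\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use $\epsilon\log^+|F|\le k\rho+\log^+(|F|^\epsilon e^{-k\rho})$ and $(\log^+t)^p\le C_pt$.

(2) Finiteness follows from (1) and the monotonicity of means. By \eqref{E:Jensen}, the measure $dd^c\log(\delta+|f|^2)\wedge\alpha^{n-1}$ has total mass at most $c\deg f$ for $0<\delta\le1$. Letting $\delta\to0$, we see that the zero divisor of $f$ has $\alpha$-volume at most $C\deg f$. By Lelong's inequality in a fixed coordinate ball around $x$, this volume is at least a fixed multiple of $\ord_xf$.

(3) By (1) and the monotonicity of $\bar u$, we have $\int_{X_r}|u|\beta^n\le Cr^{n+1}$ for $r\ge1$. Let $\kappa$ be a primitive of $\pi/2+\arctan t$. Then $\kappa(u)$ is plurisubharmonic, $|\kappa(u)|\le C(1+|u|)$, and $dd^c\kappa(u)\ge(1+u^2)^{-1}du\wedge d^cu$ where $u$ is smooth. Testing against $\chi_r\beta^{n-1}$ gives
\[
\int_{X_r}\frac{|du|^2}{1+u^2}\,\beta^n\le Cr^{n-1}.
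\]
By H\"older's inequality with exponents $3$ and $3/2$, the integral $\int_{X_r}|du|^{2/3}\beta^n$ grows polynomially in $r$. So $du$ is moderate. For the last assertion take $u=\log|f|^2$.

(4) Let $u=\psi+\psi_r+\log(1+|F|^2/\delta)$. This function is smooth, positive and plurisubharmonic. Put $I_j(R)=\int_{X_R}u^{n-j}(dd^cu)^j\wedge\beta^{n-j}$. Since $u^{n-j}dd^cu\le dd^c(u^{n-j+1})$, integration by parts against $\chi_R$ gives $I_j(R)\le CR^{-2}I_{j-1}(2R)$. Therefore
\[
\int_X(dd^cu)^n\le C\limsup_{R\to\infty}R^{-2n}I_0(R).
\]
By (1) the right-hand side is bounded independently of $r$ and $\delta$, because changing these parameters changes $u$ by a bounded function. Now let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{L:field}
If $p\ne q$ and $D(p)\neq0$, then some $f\in\A$ has $f(p)\ne0=f(q)$. There are $y_1,\dots,y_n\in\A$ forming local coordinates at some point, and $\K$ is a finite extension of $\CC(y_1,\dots,y_n)$.
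\end{lemma}

\begin{proof}
Given finitely many points of $X$, choose a compactly supported function $\ell$, smooth away from them, and equal to $(2n+2)\log|x|$ in holomorphic coordinates $x$ centered at each of them. For large $k$, the weight $k\psi+\ell$ is strictly plurisubharmonic. H\"ormander's $L^2$ theorem for $(n,0)$-forms on a Stein manifold needs no curvature assumption on the metric. Applied with this weight, it gives holomorphic $n$-forms $\Omega$ with prescribed $1$-jets at the given points and $\int_X|\Omega|^2e^{-k\psi}\beta^n<\infty$. The functions $[\Omega,\Omega']$ built from such forms lie in $\A$. They provide $f$, as well as local coordinates $y_i$ at any point $x$ with $D(x)\ne0$.

The rest is Siegel's argument. Let $f,g\in\A$ with $g\neq0$, and suppose that $f/g$ satisfies no equation of degree at most $l$ over $\CC(y_1,\dots,y_n)$. Consider the functions $g^lP(y_1,\dots,y_n,f/g)$, where $P$ has degree at most $k$ in each $y_i$ and at most $l$ in the last variable. They form a subspace of $\A$ of dimension $(k+1)^n(l+1)$, and their degrees are at most $d=k\sum\deg y_i+l(\deg f+\deg g)$. By Lemma \ref{L:growth}(2), each is determined by its jet of order $Cd$ at $x$. So $(k+1)^n(l+1)\le(Cd+1)^n$. Letting $k\to\infty$ bounds $l$ independently of $f$ and $g$. The primitive element theorem finishes the proof.
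\end{proof}

\subsection{Construction of the model}

By Lemma \ref{L:field} and resolution of singularities, $\K$ is the function field of a smooth projective variety $Y\subset\mathbb{CP}^N$ of dimension $n$, not contained in a hyperplane. Write the ratios of the homogeneous coordinates as $x_i/x_0=f_i/f_0$, with $f_i\in\A$, and put $F=(f_0,\dots,f_N)$. The meromorphic map
\[
\Phi=[f_0:\dots:f_N]:X\dashrightarrow Y
\]
induces the identification $\CC(Y)=\K$.

\begin{proposition}\label{P:model}
There is a nonzero $g\in\A$ such that $D$ has no zeros on $X'=\{g\ne0\}$, and $\Phi$ maps $X'$ biholomorphically onto a Zariski open subset $U$ of $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: an open embedding.} Let $dy=dy_1\wedge\dots\wedge dy_n$ and $J=[dy,dy]$. Then $J$ is a nonzero element of $\A$, by Lemma \ref{L:growth}(3). Choose a polynomial $Q$ in the $x_i/x_0$, not identically zero on $Y$, such that the rational functions $y_i$, $f_0^{\pm1}$ and $J^{\pm1}$ are regular on $U=Y\cap\{x_0\ne0,\ Q\ne0\}$. The set
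\[
X'=\{p\in X: f_0(p)\ne0,\ \Phi(p)\in U\}
\]
has the form $\{g\ne0\}$ with $0\ne g\in\A$. On $X'$ we have $J\ne0$, so $D\ne0$ and $\Phi$ is a local biholomorphism. If $\Phi(p)=\Phi(q)$ with $p,q\in X'$, then every $f\in\A$ takes the same value at $p$ and $q$, because $f$ is continuous and is a rational function of $\Phi$. By Lemma \ref{L:field}, $p=q$. From now on we regard $X'$ as an open subset of $U$.

Suppose that $p_k\in X'$ converges to $a$ in $U$ and to $p$ in $X$. Then $f_0(p)=f_0(a)\ne0$, so $\Phi(p)=a$ and $a\in X'$. As $\psi$ is proper on $X$, it follows that
\begin{equation}\label{E:proper}
\psi\to\infty\quad\text{at every point of }U\cap\partial X'.
\end{equation}
We will show that this boundary is empty after replacing $Q$ by a multiple.

\emph{Step 2: extension of $\alpha$.} Let $\omega$ be the Fubini--Study form on $Y$, so that $\omega=dd^c\log|F|^2$ on $X'$. By Lemma \ref{L:growth}(4), $\alpha|_{X'}$ has finite mass with respect to $\omega$. Let $T$ be its extension by zero to a positive current on $Y$. By \eqref{E:proper}, the forms $\chi_r\alpha$ extend by zero to smooth forms on $U$, and they converge to $T$ as $r\to\infty$. For a test form $\Theta$ on $U$, the Cauchy--Schwarz inequality, \eqref{E:cutoff} and Lemma \ref{L:growth}(4) give
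\[
\Big|\int d\chi_r\wedge\alpha\wedge\Theta\Big|^2\le C\int_{X'} d\chi_r\wedge d^c\chi_r\wedge\alpha\wedge\omega^{n-2}\int_{X'}\alpha\wedge\omega^{n-1}\le\frac Cr .
\]
Thus $T$ is closed on $U$. By the Skoda--El Mir theorem it is closed on $Y$. Write $T=T_0+dd^cV$, where $T_0$ is a smooth closed $(1,1)$-form and $V\le0$ is quasi-plurisubharmonic. The function $\theta=V-\psi$ is smooth on $X'$ and satisfies $dd^c\theta=-T_0$. By \eqref{E:proper}, it tends to $-\infty$ at $U\cap\partial X'$.

\emph{Step 3: a rational $1$-form.} The form $\bar\partial\partial\theta$ is the restriction of a constant multiple of $T_0$. By Serre's vanishing theorem, $H^1(Y,\Omega^1_Y(m))=0$ for some $m\ge1$. Hence $x_0^m\bar\partial\partial\theta=\bar\partial\sigma$ for a smooth $\mathcal O(m)$-valued $(1,0)$-form $\sigma$ on $Y$, and
\[
h=\partial\theta-\sigma/x_0^m
\]
is a holomorphic $1$-form on $X'$.

We claim that $f_0^mh$ is moderate. Since $|d\Phi|\le C|dF|/|F|$, the form $f_0^m\sigma/x_0^m$ has norm at most $C|F|^{m-1}|dF|$, which is moderate. The form $d\psi$ is bounded. For large $k$, the function $u=V+k\log|F|^2$ is plurisubharmonic on $X'$ and is bounded above by $k\log|F|^2$. So it extends plurisubharmonically to $X$. Lemma \ref{L:growth}(3), applied to $u$ and to $\log|F|^2$, shows that $dV$ is moderate. This proves the claim.

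Write $h=\sum h_i\,dy_i$. Then
\[
f_0^mJh_i=[dy_1\wedge\dots\wedge dy_{i-1}\wedge f_0^mh\wedge dy_{i+1}\wedge\dots\wedge dy_n,\,dy]
\]
is moderate and holomorphic on $X'$. In particular it is locally $L^\epsilon$ on $X$ for some $\epsilon>0$. By the sub-mean value inequality, it is $O(\operatorname{dist}^{-2/\epsilon})$ near the smooth points of the hypersurface $\{g=0\}$. After multiplication by a power of $g$, it extends holomorphically across these points, and then across the remaining set of codimension at least two. The extension lies in $\A$. Therefore $h_i\in\K$.

\emph{Step 4: conclusion.} Replace $Q$ by a multiple, and shrink $U$ and $X'$ accordingly, so that all the $h_i$ are regular on $U$. Then $\partial\theta=h+\sigma/x_0^m$ extends to a smooth form on $U$, and hence so does $d\theta$. Suppose that $a\in U\cap\partial X'$. In a small coordinate ball around $a$, follow a segment from a point of $X'$ towards $a$, until it first leaves $X'$. Along this segment $d\theta$ is bounded while $\theta\to-\infty$, which is impossible. Since $U$ is connected, $X'=U$.
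\end{proof}

\section{The canonical density}\label{sec:density}

The non-real singularities of the Jacobi determinants come from the zeros of $D$. In this section we cancel these zeros by a function in $\K$, and deduce the main theorems. In the next two propositions $M$ is as in Section \ref{sec:model}.

\begin{proposition}\label{P:divisor}
There is a holomorphic function $\varphi\in\K$ on $X$ with the same divisor as $D$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be a holomorphic $1$-form on $Y$. It is closed, and $\Phi^*\vartheta$ extends holomorphically to $X$, because $\Phi$ is holomorphic outside a set of codimension at least two. As $X$ is simply connected, $\Phi^*\vartheta$ is exact. So $\vartheta$ has no periods on $U\cong X'$. Since $\pi_1(U)\to\pi_1(Y)$ is onto, $\vartheta=0$. By Hodge theory, $H^1(Y,\mathcal O)=0$ and $H^1(Y,\ZZ)=0$.

Let $Y_i$ be the irreducible hypersurfaces contained in $Y\setminus U$. In the exact sequence
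\[
0=H^1(Y,\ZZ)\to H^1(U,\ZZ)\to\bigoplus_i\ZZ\,Y_i\to H^2(Y,\ZZ),
\]
the class of a regular function $U\to\CC^*$ is sent to its divisor. Since $H^1(Y,\mathcal O)=0$, every divisor with zero class in $H^2(Y,\ZZ)$ is principal. Hence every continuous map $U\to\CC^*$ is homotopic to a regular one.

The section $D$ has no zeros on $M$, which is a deformation retract of $X$. So $K^{-2}$ has a continuous section $D_0$ without zeros. Choose a regular function $\varphi:U\to\CC^*$ homotopic to $D/D_0$, and regard it as a meromorphic function on $X$. The divisors of $\varphi$ and $D$ are both supported in $X\setminus X'$. Their multiplicities along a component are the winding numbers of $\varphi$ and $D/D_0$ on a small circle linking that component. These winding numbers agree.
\end{proof}

The function $\varphi$ has no zeros on $M$. We define
\[
w=|\varphi|^{1/2}\big|_M,\qquad E_v(t)=w(\gamma_v(t))\det\xi(t)\quad(v\in SM).
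\]

\begin{proposition}\label{P:entire}
For every $v\in SM$, the function $E_v$ extends to an entire function of Cartwright class with only real zeros.
\end{proposition}

\begin{proof}
Let $G_v=(\varphi\circ\iota_v)/\det\tau_v'$, a meromorphic function on $\CC$. The section $\varphi/D$ of $K^2$ is holomorphic and has no zeros. By \eqref{E:D} and Theorem \ref{T:tubes}(3), $G_v$ therefore has no zeros or poles off the real axis. By \eqref{E:tau},
\begin{equation}\label{E:fourth}
E_v(z)^4=G_v(z)\,\overline{G_v(\bar z)}
\end{equation}
for real $z$. The function $E_v$ is analytic near $\RR$. Taking fourth roots in the two half-planes extends it to an entire function with only real zeros.

We first show that $E_v$ has exponential type for almost every $v$. Let $0\ne f\in\A$. The geodesic flow and the map $v\mapsto-v$ preserve $dv$, and $\deg f<\infty$. Hence
\[
\int_{SM}\int_0^{2\pi}\log^+|f(\iota_v(Re^{i\phi}))|\,d\phi\,dv\le CR\qquad(R\ge1).
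\]
By Fatou's lemma and the Poisson formula, for almost every $v$ there are radii $R_k\to\infty$ with $\log|f\circ\iota_v|\le C_vR_k$ on $\{|z|\le R_k\}$. Moreover $f\circ\iota_v$ is bounded on $\RR$, since $M$ is compact. The Phragm\'en--Lindel\"of theorem then shows that $f\circ\iota_v$ has exponential type. Also $f\circ\iota_v\not\equiv0$ for almost every $v$.

As $\varphi$ is a quotient of two elements of $\A$, the Nevanlinna characteristic $T(R,\varphi\circ\iota_v)$ is $O(R)$ for almost every $v$. The function $\det\tau_v'$ has $O(R)$ poles in $\{|z|\le R\}$ by Section \ref{SS:Jacobi}. The means of $\log^+|\det\tau_v'|$ on circles about $0$ are bounded, by Lemma \ref{L:Herglotz}. So $T(R,\det\tau'_v)=O(R)$ as well. By \eqref{E:fourth} and the first main theorem, $T(R,E_v)=O(R)$. Thus $E_v$ has exponential type.

We now make the bound uniform. By Lemma \ref{L:Herglotz}, $|E_v(t)|\le C(1+|t|)^n$ on $\RR$, with $C$ independent of $v$. For almost every $v$, then, $E_v$ is of Cartwright class, and \eqref{E:product} gives
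\[
|E_v(is)|^2=E_v(0)^2\prod_j(1+s^2/t_j^2)\le Ce^{2a|s|},
\]
where the $t_j$ are the zeros of $\det\xi$. By Section \ref{SS:Jacobi}, the constants $C$ and $a$ do not depend on $v$. Another application of the Phragm\'en--Lindel\"of theorem gives
\[
|E_v(z)|\le C(1+|z|)^ne^{a|\im z|}\qquad(z\in\CC),
\]
again with uniform constants. For real $t$, the value $E_v(t)$ depends continuously on $v$. By Montel's theorem the last estimate passes to all $v\in SM$.
\end{proof}

We end the section with the proofs of Theorems \ref{T:formula} and \ref{T:main}.

\begin{proof}[Proof of Theorem \ref{T:formula}]
Formula \eqref{E:formula} determines $d\log w$, so $w$ is unique up to a constant factor.

$(1\Rightarrow2)$ The universal cover of $M$ is cocompact and has non-negative curvature. By the splitting theorem \cite{CG}, it is a product $M_c\times\RR^k$ with $M_c$ compact and simply connected. Both the cover and $M_c$ satisfy $(*)$. Let $w$ be the pull-back of the function constructed above on $M_c$, with $w=1$ if $M_c$ is a point. For a unit vector $v=(v_1,v_2)$ we have $E_v(z)=E_{v_1/|v_1|}(|v_1|z)$, and $E_v$ is constant if $v_1=0$. So the conclusion of Proposition \ref{P:entire} holds on $M_c\times\RR^k$.

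Let $v\in\nu_pL$ be a unit normal vector of a submanifold $L$ of the cover. With the notation of Section \ref{SS:Jacobi}, put
\[
G(t)=w(\gamma_v(t))\det(\xi A+\eta B)(t)=E_v(t)\det(A+\tau(t)B).
\]
The first expression is analytic on $\RR$. The second is meromorphic on $\CC$, and is holomorphic and of bounded type in both half-planes. By Krein's theorem, $G$ is an entire function of Cartwright class.

The zeros of $G$ are real. Indeed, suppose that $Ab+\tau(z)Bb=0$ with $b\in\CC^n$ and $\im z\ne0$. Take the Hermitian product with $Bb$. Since $BA$ is real symmetric, the imaginary part gives $\langle\im\tau(z)Bb,Bb\rangle=0$. Thus $Bb=0$, then $Ab=0$, and so $b=0$.

Hence $G$ is given by \eqref{E:product}, where the $t_j$ are the focal times. On the other hand, \eqref{E:expansion} gives
\[
G(t)=w(p)\,t^q\big(1-\langle H_w,v\rangle t+O(t^2)\big).
\]
Comparing the coefficients of $t^{q+1}$ proves \eqref{E:formula} on the cover. By uniqueness, each isometry of the cover multiplies $w$ by a constant. The constant is $1$, because $w$ is bounded. So $w$ descends to a real analytic function on $M$, which is invariant under isometries and satisfies \eqref{E:formula}.

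$(2\Rightarrow1)$ Fix a unit vector $v\in T_pM$. On $\RR v$ we have $\tau(z)=z$, so we may restrict $\xi$, $\eta$ and $\tau$ to $v^\perp$. Given a real symmetric operator $S$ on $v^\perp$, choose a hypersurface through $p$ with normal $v$ and shape operator $-S$. Let $t_j$ be its focal times, and put $G_S(t)=w(\gamma_v(t))\det(\xi+\eta S)(t)$.

For small $t$, the parallel hypersurface through $\gamma_v(t)$ has focal times $t_j-t$, and satisfies $\langle H_w,\gamma_v'(t)\rangle=-G_S'(t)/G_S(t)$. The number of $t_j$ in a unit interval is bounded, so \eqref{E:formula} gives
\[
\frac{G_S'(t)}{G_S(t)}=\frac{G_S'(0)}{G_S(0)}+\sum_j\Big(\frac1{t-t_j}+\frac1{t_j}\Big).
\]
Thus $G_S(t)=w(p)e^{at}\prod_j(1-t/t_j)e^{t/t_j}$ near $0$, for some $a\in\RR$. This is an entire function with only real zeros. Therefore $\det(1+\tau S)=G_S/G_0$ is meromorphic on $\CC$, with only real zeros and poles. Since $\det(1+\tau bb^T)=1+b^T\tau b$, the matrix $\tau$ is itself meromorphic with only real poles. Lemma \ref{L:real-zeros} now gives $(*)$, and the tube is entire by Theorem \ref{T:tubes}.
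\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $w$ from Theorem \ref{T:formula}, and let $V$ be a local basic unit normal field along a regular leaf. By Lemma \ref{L:equifocal} and \eqref{E:formula}, the function $\langle H_w,V\rangle$ is locally constant along the leaf. Since $V$ is arbitrary, $H_w$ is basic.
\end{proof}

\begin{remark}
The focal data of a manifold submetry of a complete manifold are basic, also when the fibers are disconnected \cite{LMR}. So the same proof gives Theorem \ref{T:main} for manifold submetries.
\end{remark}

\section{Homogeneous spaces and examples}\label{sec:examples}

\subsection{Generalized normal homogeneous spaces}

We use two results of Berestovskii and Nikonorov \cite{BN}. A $\delta$-homogeneous manifold is the product of a Euclidean space and a compact $\delta$-homogeneous manifold. In a compact one, every geodesic is an integral curve of a Killing field whose length attains its maximum along that geodesic.

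\begin{proposition}\label{P:delta}
Every $\delta$-homogeneous Riemannian manifold has an entire Grauert tube.
\end{proposition}

\begin{proof}
We may assume that $M$ is compact. Given $\gamma_v$, let $Z$ be a Killing field as above. Use an orthonormal frame along $\gamma_v$ that is invariant under the flow of $Z$. In this frame the skew-symmetric operator $W=\nabla Z$ and the Jacobi operator $R$ are constant. The Jacobi equation becomes
\[
y''+2Wy'+Py=0,\qquad P=W^2+R .
\]
The Hessian of $|Z|^2/2$ along $\gamma_v$ is $-P$, so $P\ge0$. In this frame $\xi$ and $\eta$ are entire, and $\tau=\xi^{-1}\eta$ is unchanged. By Lemma \ref{L:real-zeros} and Theorem \ref{T:tubes}, it suffices to show that $\det(\xi+\eta S)$ has only real zeros for every real symmetric $S$, including $S=0$.

If $z$ is a zero, there is a complex solution $y$ with $y(0)=b\ne0$, $y'(0)+Wb=Sb$ and $y(z)=0$. The function $u(x)=y(xz)$, $0\le x\le1$, satisfies $u''+2zWu'+z^2Pu=0$. Taking the Hermitian product with $u$ and integrating, we get
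\[
z^2\int_0^1\langle Pu,u\rangle+z\Big(2\int_0^1\langle Wu',u\rangle+\langle Wb,b\rangle-\langle Sb,b\rangle\Big)-\int_0^1|u'|^2=0 .
\]
The middle coefficient is real, because $\langle Wu,u\rangle'=2i\im\langle Wu',u\rangle$ and $u(1)=0$. The leading coefficient is non-negative and the constant term is negative. Hence $z$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:homogeneous}]
The function $w$ of Theorem \ref{T:main} is invariant under a transitive group, so $H_w=H$. The last assertion follows from Proposition \ref{P:delta}.
\end{proof}

\subsection{The role of the density and of the tube}

In both examples, $g_0$ is the unit round metric on $S^3$, with gradient $\nabla_0$ and Laplacian $\Delta_0$. Recall that the level sets of a function $f$ with $|\nabla f|=1$ have $H=-(\Delta f)\nabla f$.

\begin{example}\label{E:weight}
Let $Z$ generate the rotations of $S^3\subset\RR^4$ in the $x_1x_2$-plane, and define $g$ by $g^{-1}=g_0^{-1}+Z\otimes Z$. This Cheeger deformation is a quotient of $S^3\times S^1$ by a free isometric circle action, so its tube is entire \cite{Ag}. Let $f$ be the $g_0$-distance from $(0,0,0,1)$. Since $Zf=0$, we have $\nabla f=\nabla_0f$ and $|\nabla f|=1$. The level sets of $f$ form a polar foliation for $g$. The volume element of $g$ is $(1+x_1^2+x_2^2)^{-1/2}$ times the round one, so
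\[
\Delta f=\Delta_0f-\frac{x_1^2+x_2^2}{1+x_1^2+x_2^2}\,\cot f .
\]
This is not a function of $f$, and the foliation is not isoparametric. Here $w=(1+x_1^2+x_2^2)^{1/2}$.
\end{example}

\begin{example}\label{E:left}
Let $Z_1,Z_2,Z_3$ be a $g_0$-orthonormal frame of left-invariant fields on $S^3$, with $[Z_1,Z_2]=2Z_3$. For $0<\epsilon<1$, define a left-invariant metric by
\[
g^{-1}=g_0^{-1}+\epsilon\,(Z_1\otimes Z_2+Z_2\otimes Z_1).
\]
It has positive curvature for small $\epsilon$. The Hopf fibration tangent to $Z_1$ is still a Riemannian submersion onto a round sphere (compare the metric foliations of Mainkar and Schmidt \cite{MS}). Let $f$ be the $g_0$-distance from the circle $\exp(\RR Z_1)$. Its level sets are the preimages of the circles of latitude, so they form a polar foliation of codimension one for $g$. From $Z_1f=0$ we get
\[
\nabla f=\nabla_0f+\epsilon(Z_2f)Z_1,\qquad \Delta f=\Delta_0f+2\epsilon Z_3f .
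\]
Along the closed curves $\gamma_\pm(t)=\exp(\pm tZ_3)$ we have $Z_2f=0$, so both are horizontal geodesics of $g$. They satisfy $f\circ\gamma_+=f\circ\gamma_-$, and at all regular times
\[
\langle H,\gamma_-'\rangle-\langle H,\gamma_+'\rangle=4\epsilon .
\]
If $H_w$ were basic for some smooth $w>0$, the periodic function $\log w\circ\gamma_--\log w\circ\gamma_+$ would have constant derivative $4\epsilon$. So no density makes this foliation isoparametric.
\end{example}

\begin{thebibliography}{LMR}

\bibitem[Ag]{Ag} R.~M. Aguilar, \emph{Symplectic reduction and the homogeneous complex Monge--Amp\`ere equation}, Ann. Global Anal. Geom. \textbf{19} (2001).

\bibitem[AB]{AB} R.~M. Aguilar and D.~M. Burns, \emph{On the algebraicization of certain Stein manifolds}, arXiv:math/0010287.

\bibitem[AR]{AR} M.~M. Alexandrino and M.~Radeschi, \emph{Isometries between leaf spaces}, Geom. Dedicata \textbf{174} (2015).

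\bibitem[AT]{AT} M.~M. Alexandrino and D.~T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008); arXiv:0704.3251.

\bibitem[BN]{BN} V.~N. Berestovskii and Yu.~G. Nikonorov, \emph{On $\delta$-homogeneous Riemannian manifolds}, Differential Geom. Appl. \textbf{26} (2008); arXiv:math/0611557.

\bibitem[CG]{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971).

\bibitem[De1]{De1} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France \textbf{19} (1985).

\bibitem[De2]{De2} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[GS]{GS} V.~Guillemin and M.~Stenzel, \emph{Grauert tubes and the homogeneous Monge--Amp\`ere equation}, J. Differential Geom. \textbf{34} (1991).

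\bibitem[HLO]{HLO} E.~Heintze, X.~Liu and C.~Olmos, \emph{Isoparametric submanifolds and a Chevalley-type restriction theorem}, arXiv:math/0004028.

\bibitem[LS]{LS} L.~Lempert and R.~Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. \textbf{290} (1991).

\bibitem[Le]{Le} B.~Ya. Levin, \emph{Lectures on entire functions}, Transl. Math. Monogr. \textbf{150}, Amer. Math. Soc., 1996.

\bibitem[LMR]{LMR} S.~Lin, R.~A.~E. Mendes and M.~Radeschi, \emph{Manifold submetries from compact homogeneous spaces}, arXiv:2512.16606.

\bibitem[LR]{LR} X.~Liu and M.~Radeschi, \emph{Polar foliations on symmetric spaces and mean curvature flow}, J. Reine Angew. Math. \textbf{791} (2022).

\bibitem[Ly]{Ly} A.~Lytchak, \emph{Notes on the Jacobi equation}, Differential Geom. Appl. \textbf{27} (2009).

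\bibitem[MS]{MS} M.~Mainkar and B.~Schmidt, \emph{Metric foliations of homogeneous three-spheres}, Geom. Dedicata \textbf{203} (2019).

\bibitem[Si]{Si} J.~Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\CC^n$}, Ann. Polon. Math. \textbf{22} (1969).

\bibitem[So]{So} K.~Song, \emph{Revised Demailly's affineness criterion and algebraization of entire Grauert tubes}, arXiv:2605.05582.

\bibitem[Sz1]{Sz1} R.~Sz\H{o}ke, \emph{Complex structures on tangent bundles of Riemannian manifolds}, Math. Ann. \textbf{291} (1991).

\bibitem[Sz2]{Sz2} R.~Sz\H{o}ke, \emph{Adapted complex structures and Riemannian homogeneous spaces}, Ann. Polon. Math. \textbf{70} (1998).

\end{thebibliography}

\end{document}
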